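\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{The Fuzzy Coset Space with \\ Real and Global Darboux Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every contractible symplectic coset space $G/H$, with $G$ any connected Lie group, has real and global Darboux coordinates in which the Killing potentials obey their Lie algebra under the Moyal product, with no quantum correction. For the non-compact irreducible K\"ahler coset spaces, the exceptional ones included, we give the coordinates and the Casimir explicitly. Not all Darboux coordinates have this property. It is reached by tuning a canonical transformation.
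\end{abstract}

\newpage

Field theories on non-commutative spaces arise in string theory \cite{string}, and in flat space they are written with the Moyal product. On a curved symplectic manifold a $\star$ product \cite{BFFLS} is supplied by the construction of Fedosov \cite{Fed}, but it is defined by a recursion which can rarely be summed. One may instead choose Darboux coordinates and use the Moyal product again. The symmetry of the manifold is then no longer manifest, and one has to ask whether the coordinates can be chosen so that its algebra survives.

\vspace{1cm}

Let a connected Lie group $G$ act transitively on a symplectic manifold $\cM=G/H$ of dimension $2N$, preserving the symplectic form. We call the Hamiltonians $M_X$ of the generators Killing potentials, whether or not $\cM$ is K\"ahler. They satisfy $\{M_X,M_Y\}=M_{[X,Y]}$ for $X,Y$ in the Lie algebra $\g$, centrally extended if necessary. We say that a set of Darboux coordinates is {\it exact} if its Moyal product gives the fuzzy algebra
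\begin{equation}
[M_X,M_Y]_\star=-i\hbar\, M_{[X,Y]}\qquad\hbox{for all }X,Y\in\g \label{fuzzy}
\end{equation}
to all orders in $\hbar$. This is the covariance of ref.~\cite{ACMP}. Aoyama and Masuda \cite{AM} found exact coordinates for the irreducible K\"ahler coset spaces, i.e., the irreducible Hermitian symmetric spaces:
\begin{equation}
p_\alpha=i\frac{\pa K}{\pa\ov z^\alpha}\ ,\qquad q^\alpha=\ov z^\alpha\ , \label{complex}
\end{equation}
with $K$ the K\"ahler potential. These coordinates are complex, and their Moyal product does not respect the complex conjugation of functions on $\cM$. Real exact coordinates were exhibited only for $CP^N$. It was also argued there that exactness is preserved by every canonical transformation. We shall see that it is not, so that the existence of real exact coordinates is a separate problem.

Such coordinates are known on the coadjoint orbits of nilpotent and exponential groups by the work of Arnal and Cortet \cite{AC}. (See \cite{Ped} for global canonical coordinates for solvable groups.) They are also known on the hyperbolic plane \cite{BDS} and on open parts of some symmetric spaces with a real polarization \cite{BP}. For the ball $SU(1,N)/U(N)$ there are global real coordinates in which (\ref{fuzzy}) holds for the solvable Iwasawa subalgebra \cite{BM}. Korvers \cite{Kor} extended the realization to $su(1,N)$ by allowing the potentials to depend on $\hbar$. For domains of tube type the Bessel operators give a related real realization on the symmetric cone \cite{Bessel}.

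\vspace{1cm}

In this letter we settle the global problem for all groups, by proving the following two statements.

\medskip
\noindent{\bf (I)} {\it Let $G$ be any connected Lie group and let $\cM=G/H$ be contractible. Then there are real exact Darboux coordinates which map $\cM$ diffeomorphically onto $\{(p,q)\in\R^{2N}\,|\,p_1,\dots,p_s>0\}$ for some $s\ge0$, and in which all the Killing potentials are polynomials in $p$. If $G$ preserves a Riemannian metric, then $s=0$ and the image is $\R^{2N}$.}

\medskip
\noindent{\bf (II)} {\it For a non-compact irreducible K\"ahler coset space, eqs.~(\ref{kill}) and (\ref{twist}) below define, recursively in the rank, a family of real Darboux coordinates onto $\R^{2N}$. They are exact if and only if the condition (\ref{cond}) holds at every step. In that case
\begin{equation}
M_A\star M^A=M_AM^A+\frac{\hbar^2}{4}Nh\ . \label{cas}
\end{equation}
Here $h$ is the dual Coxeter number of $\g$, and indices are raised with the Killing form divided by $2h$.}

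\medskip
\noindent Contractibility is evidently necessary in (I). The statement covers all homogeneous bounded domains, symmetric or not, with their full algebras of holomorphic isometries. We first prove (II), which is the main step, and then deduce (I).

\vspace{1cm}

Let us recall the Moyal product. With $P=\pa_{p_\alpha}\otimes\pa_{q^\alpha}-\pa_{q^\alpha}\otimes\pa_{p_\alpha}$ and $\nu=-i\hbar/2$ it reads
\[
f\star g=\sum_{k\ge0}\frac{\nu^k}{k!}P^k(f,g)\ ,\qquad P^1(f,g)=\{f,g\}\ ,\qquad P^k(g,f)=(-1)^kP^k(f,g)\ .
\]
The failure of (\ref{fuzzy}) is measured by the anomaly
\begin{equation}
\cA(X,Y)=\frac1{2\nu}[M_X,M_Y]_\star-M_{[X,Y]}=\sum_{k=3,5,\dots}\frac{\nu^{k-1}}{k!}P^k(M_X,M_Y)\ . \label{anom}
\end{equation}
By the Jacobi identity it satisfies
\begin{equation}
\sum_{\rm cyclic}\Big(\frac1{2\nu}[M_{X_1},\cA(X_2,X_3)]_\star+\cA(X_1,[X_2,X_3])\Big)=0\ . \label{jac}
\end{equation}
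It is well known that the anomaly vanishes when all $M_X$ are of first order in $p$ (see e.g.\ \cite{Cah}). This explains the exactness of (\ref{complex}). Indeed $\pa M_X/\pa p_\alpha=\{M_X,\ov z^\alpha\}$ is antiholomorphic, so that it depends on $q$ alone. The same argument applies to the reducible case, which was left open in ref.~\cite{AM}. It is of no use for real coordinates on an irreducible K\"ahler coset space. The surfaces of constant $q$ would form an invariant foliation, whereas $H$ acts irreducibly on the real tangent space.

In fact the most symmetric real coordinates are never exact. Take any irreducible K\"ahler coset space, compact or not. By the equivariant Darboux theorem there are real Darboux coordinates around the origin such that the central $U(1)$ of $H$ multiplies $w_\alpha=(q^\alpha+ip_\alpha)/\sqrt2$ by a common phase. In a suitable basis the potentials of the coset generators of unit charge are
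\[
K_\alpha=w_\alpha+C_\alpha(w,w,\ov w)+O(|w|^5)\ ,
\]
with $C_\alpha$ trilinear. For a fixed $\alpha$ the value of $P^3(K_\alpha,\ov{K_\alpha})$ at $w=0$ is a non-zero multiple of the squared norm of $C_\alpha$. Exactness would give $C_\alpha=0$, and hence $\{K_\alpha,\ov{K_\alpha}\}=\hbox{const}+O(|w|^4)$. But this bracket is the potential of a non-zero generator of $H$, which acts non-trivially on the tangent space. Its quadratic part cannot vanish. For $CP^N$ an example is $w=z/\sqrt{1+\ov zz}$, with $K_\alpha=w_\alpha\sqrt{1-\ov ww}$.

The argument of ref.~\cite{AM} shows that the Fedosov product is unchanged when the local frame is rotated and the $1$-form $r$ is transformed along with it. That product is still the Moyal product of the old coordinates. The Moyal product of the new ones belongs to $r=0$ in the new frame, and is in general different. In particular (I) does not follow from the existence of global Darboux coordinates \cite{McD}.

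\vspace{1cm}

We now turn to (II). Let $\g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of a simple Lie algebra of Hermitian type, and write its Killing form as $2h(\ ,\ )$. The coset space is the adjoint orbit of $2\kappa Z$, where $\kappa>0$ and $Z$ is a central element of $\mathfrak k$ with $(\ad Z)^2=-1$ on $\mathfrak p$. At a point $\xi$ of the orbit we have $M_X=(\xi,X)$.

We need some standard structure theory \cite{WK,GP}. The highest root gives a real subalgebra
\[
[D,E]=2E\ ,\quad [D,F]=-2F\ ,\quad [E,F]=D\ ,\qquad (E,F)=1\ ,\quad (D,D)=2\ .
\]
Let $\m$ be its centralizer. Then $Z=\frac12(F-E)+Z'$ with $Z'\in\m$, and $\ad D$ defines a grading
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2\ ,\qquad \g_{-2}=\R F\ ,\quad \g_0=\R D\oplus\m\ ,\quad\g_2=\R E\ .
\]
The space $W=\g_1$ has dimension $n=2h-4$, and $[u,u']=\Omega(u,u')E$ defines a symplectic form on it. The elements $\ov u=[F,u]$ span $\g_{-1}$ and satisfy $[\ov u,\ov u']=-\Omega(u,u')F$. For $X\in\m$ we write $Xu=[X,u]$. The algebra $\m$ is the sum of a compact ideal and an ideal $\g'$, which is zero for rank one and otherwise simple and Hermitian of rank less by one. Quantities of $\g'$ carry a prime, with $N'=0$ if $\g'=0$.

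Decompose $\m$ into its simple ideals and its center, denoted by $\m_\sigma$, and define $c_\sigma$ by $\tr_WXY=c_\sigma(X,Y)$ for $X\in\m_\sigma$. Apart from $sl(2,\R)$, for which $W$ and $\m$ vanish, the cases are as follows. The last two columns will be explained shortly.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|c|c|c|c|c|c}
$\g$ & $h$ & $\m$ & $c_\sigma$ & $N'$ & $\iota$ & $\tau$\\ \hline
$su(r,d)$ & $r+d$ & $su(r-1,d-1)\oplus u(1)$ & $2,\ h$ & $(r-1)(d-1)$ & $\frac32(h-1)$ & $n+8N'$\\
$sp(2r,\R)$ & $r+1$ & $sp(2r-2,\R)$ & $1$ & $\frac12r(r-1)$ & $0$ & $2(r^2-1)$\\
$so(2,d)$ & $d$ & $sl(2,\R)\oplus so(d-2)$ & $h-2,\ 4$ & $1$ & $\frac92(h-3)$ & $6(d-2)$\\
$so^*(2d)$ & $2d-2$ & $so^*(2d-4)\oplus su(2)$ & $4,\ h-2$ & $\frac12(d-2)(d-3)$ & $\frac92(h-3)$ & $4(d-2)(2d-5)$\\
$e_{6(-14)}$ & $12$ & $su(1,5)$ & $6$ & $5$ & $\frac{105}2$ & $140$\\
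$e_{7(-25)}$ & $18$ & $so(2,10)$ & $8$ & $10$ & $\frac{231}2$ & $352$
\end{tabular}
\end{center}

\noindent Here $h\ge3$, and $d\ge5$ in the orthogonal series. The constant $c_\sigma$ of $\g'$ is $h-h'$, and $(\ ,\ )$ restricts to the normalized form of $\g'$. The $\m$-module $W\otimes\mathbb C$ is irreducible, except in the first row where it is the sum of two inequivalent dual irreducible modules. Hence every $\m$-invariant antisymmetric form on $W$ is a multiple of $\Omega$. Let $T_b$ and $T^b$ be dual bases of $\m$ adapted to the ideals. Applying this fact to the form $\sum_{b\in\sigma}\Omega(u,T_bT^bu')$ and taking the trace, we get on $W$
\begin{equation}
\sum_{b\in\sigma}T_bT^b=\frac{c_\sigma\dim\m_\sigma}{n}\ ,\qquad T_bT^b=h-\frac32\ , \label{schur}
\end{equation}
the second value being read from the table. The Killing form of $\g$ restricted to $\m$ gives $[T_b,[T^b,X]]=2(h-c_\sigma)X$ for $X\in\m_\sigma$. Together with (\ref{schur}) this means
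\begin{equation}
T_bXT^b=\Big(c_\sigma-\frac32\Big)X\qquad\hbox{on }W\ . \label{sandwich}
\end{equation}
The last two columns are defined by
\begin{equation}
\iota=\frac1n\sum_\sigma c_\sigma(c_\sigma-1)\dim\m_\sigma\ ,\qquad \tau=n+4N'(h-h')\ . \label{tau}
\end{equation}
Each of the six rows satisfies
\begin{equation}
\tau=\frac43\,\iota-2+\frac{8N'h'(h-h')}{n}\ . \label{rows}
\end{equation}

\vspace{1cm}

Next we construct the coordinates. For $v,u\in W$ and $X\in sp(W)$ put
\[
v_u=\Omega(v,u)\ ,\qquad \mu_X=-\frac12\Omega(v,Xv)\ ,\qquad \mu_b=\mu_{T_b}\ ,\qquad I=-\frac16\mu_b\mu^b\ .
\]
We give $W$ the Poisson bracket $\{v_u,v_{u'}\}=\Omega(u,u')$. Its bidifferential operator is denoted by $P_W$, and the derivative along $u$ by $\pa_u$. For any function $\varphi(v)$ we have
\begin{gather}
\{\varphi,v_u\}=-\pa_u\varphi\ ,\qquad \pa_u\mu_X=-v_{Xu}\ ,\qquad P_W^2(\mu_X,\mu_Y)=-\tr_W XY\ ,\nonumber\\
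P_W^2(v_uv_{u'},\mu_X)=-2\Omega(u,Xu')\ ,\qquad P_W^3(\varphi,\mu_Xv_u)=-3P_W^2(\pa_u\varphi,\mu_X)\ . \label{rules}
\end{gather}

Let $\cM'$ be the orbit of $2\kappa Z'$ under the connected group of $\m$. Since $Z'$ commutes with $\mathfrak k\cap\m$ and acts as $Z$ on $\mathfrak p\cap\m$, this is the coset space of $\g'$ shifted by a fixed central element of $\m$. Write its points as $\zeta=m^bT_b$. The $m_b$ with $T_b\in\g'$ are the Killing potentials of $\g'$, and the others are constants. On $\g_1\oplus\g_{-1}\cong\R^2\otimes W$ the element $\frac12(F-E)$ acts on the first factor with eigenvalues $\pm i/2$, while $\ad Z$ can have only the eigenvalues $0,\pm i$. Hence $Z'$ has the eigenvalues $\pm i/2$ on $W$, so that
\begin{equation}
\Omega(\zeta u,\zeta u')=\kappa^2\,\Omega(u,u')\qquad\hbox{for all }\zeta\in\cM'\ . \label{quad}
\end{equation}

The group of $\g_0\oplus\g_1\oplus\g_2$ is transitive on $\cM$ by the Iwasawa decomposition. Therefore every point can be written as
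\[
\xi=e^{-a\ad D}\,e^{-\ad(v-\pi E/2)}\,(F-\kappa^2E+\zeta)\ ,\qquad (a,\pi,v,\zeta)\in\R^2\times W\times\cM'\ .
\]
We expand $M_X=(\xi,X)$, using $\frac12(\ad v)^2F=\mu^bT_b$, and find
\begin{align}
M_E&=e^{2a}\ ,\qquad M_u=e^av_u\ ,\qquad M_D=\pi\ ,\qquad M_{T_b}=\mu_b+m_b\ ,\nonumber\\
M_{\ov u}&=e^{-a}\Big(-\frac12\pi v_u+\pa_uI+m^bv_{T_bu}\Big)\ ,\label{kill}\\
M_F&=-e^{-2a}\Big(\frac14\pi^2+\kappa^2+I-m^b\mu_b\Big)\ .\nonumber
\end{align}
(The second line is most quickly obtained as $\{M_F,M_u\}$.) The first line determines $a,v,\pi,\zeta$ as smooth functions of $\xi$. Thus $\cM$ is diffeomorphic to $\R^2\times W\times\cM'$, and $N=N'+h-1$. The Poisson brackets of the first line then show that this is a product of symplectic manifolds, with $\{\pi,a\}=1$. Coordinates of this type are those of refs.~\cite{BM,Kor}, and for $\zeta=0$, $\kappa=0$ eq.~(\ref{kill}) is the classical form of the minimal realization \cite{Jos,GP}.

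It is known that a canonical transformation can add a potential of order $\hbar^2$ to a Weyl-ordered Hamiltonian \cite{GJ}. We use this effect to cancel the anomaly. Choose any $Q\in sp(W)$ and introduce $p$ and $y\in W$ by
\begin{equation}
v=e^{aQ}y\ ,\qquad \pi=p+\mu_Q(y)\ . \label{twist}
\end{equation}
At fixed $y$ we have $\pa_av_u=-v_{Qu}$, while $\mu_Q(y)=\mu_Q(v)$ and $\{\mu_Q,v_u\}=v_{Qu}$. Hence (\ref{twist}) is a canonical diffeomorphism of $\R^2\times W$. We take $(p,a)$ and the components of $y$ in a symplectic basis as the first $n+2$ coordinates, and repeat the construction for $\cM'$. The result is a set of real Darboux coordinates onto $\R^{2N}$. The potentials are polynomials in all of them except the $a$'s. The condition announced in (II) is
\begin{equation}
\tr Q^2=\tau=2h-4+4N'(h-h')\ . \label{cond}
\end{equation}
It is solved, for instance, by $Q=\pm\sqrt{\tau/n}$ on two complementary Lagrangian subspaces of $W$. For $sl(2,\R)$ it is empty.

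\vspace{1cm}

The proof is by induction on the rank, and it requires a statement somewhat stronger than (\ref{cas}). For a symmetric tensor $\phi\in S^2\g$ put
\[
\Delta(\phi)=\phi^{AB}(M_A\star M_B-M_AM_B)=\sum_{k=2,4,\dots}\frac{\nu^k}{k!}\,\phi^{AB}P^k(M_A,M_B)\ .
\]
Let $\cal I$ be the set of those $\phi$ for which $\phi^{AB}M_AM_B$ equals on $\cM$ a linear combination of $1$ and the $M_A$. Along with exactness we shall prove that
\begin{equation}
\Delta(\phi)=-\nu^2Nh\,\frac{\phi^A{}_A}{\dim\g}\qquad\hbox{for }\phi\in{\cal I}\ . \label{strong}
\end{equation}
For the Casimir tensor this is (\ref{cas}). Assume that the coordinates of $\cM'$ are exact and satisfy (\ref{strong}). Nothing is assumed if $\g'=0$.

Most terms are disposed of by counting degrees. We split
\[
P=P_0+P'\ ,\qquad P_0=P_1+P_W\ ,\qquad P_1=\pa_p\otimes\pa_a-\pa_a\otimes\pa_p\ ,
\]
where $P'$ acts on $\cM'$ and $\pa_a$ is taken at fixed $y$. Since $e^{aQ}$ is symplectic, $P_W$ may be evaluated in terms of either $y$ or $v$. Assign degree $2$ to $p$, degree $1$ to $y$, and degree $0$ to functions of $a$ and $\zeta$. Then $P_0$ lowers the degree by $2$, and an expression of negative degree is zero. By (\ref{kill}), for $X\in\g_i$,
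\[
M_X=f_X+g_{Xb}\,m^b\ ,\qquad \deg f_X\le2-i\ ,\qquad\deg g_{Xb}\le-i\ ,
\]
with $f_X$ and $g_{Xb}$ independent of $\zeta$. For $X\in\g_i$ and $Y\in\g_j$ we obtain
\begin{equation}
P^k(M_X,M_Y)=\underbrace{P_0^k(M_X,M_Y)}_{\deg\,\le\,4-i-j-2k}+\sum_{l=1}^k\binom kl\underbrace{P_0^{k-l}(g_{Xb},g_{Yc})}_{\deg\,\le\,-i-j-2(k-l)}P'^{\,l}(m^b,m^c)\ . \label{count}
\end{equation}
Let $k\ge3$ be odd. The term $l=k$ vanishes by the exactness on $\cM'$. If $i+j\ge-1$, all the other terms have negative degree. Therefore
\begin{equation}
\cA(\g_i,\g_j)=0\qquad\hbox{for }i+j\ge-1\ , \label{easy}
\end{equation}
whatever $Q$ is.

\vspace{1cm}

The essential case is $i=j=-1$. Only $P_0^3$ and the terms $l=k-1$ remain in (\ref{count}). Since $g_{\ov ub}=e^{-a}v_{T_bu}$, they sum to
\begin{equation}
\cA(\ov u,\ov u')=\frac{\nu^2}6P_0^3(f_{\ov u},f_{\ov u'})+e^{-2a}\Delta'(\phi)\ , \label{two}
\end{equation}
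where $\phi_{bc}$ is the symmetric part of $\Omega(T_bu,T_cu')$ with $T_b,T_c\in\g'$. As $\zeta$ differs from its $\g'$ component by a constant, (\ref{quad}) shows that $\phi\in{\cal I}'$. By (\ref{schur}) its trace is $-(h-h')\,\Omega(u,u')\dim\g'/n$. The induction hypothesis gives
\begin{equation}
\Delta'(\phi)=\nu^2\,\frac{N'h'(h-h')}{n}\,\Omega(u,u')\ . \label{part1}
\end{equation}

For the first term of (\ref{two}) we have
\[
f_{\ov u}=e^{-a}\Big(-\frac12p\,v_u+\pa_uI-\frac12\mu_Qv_u\Big)\ .
\]
The only term containing $p$ is linear in both $p$ and $y$. Hence $P_1^3$ and $P_1P_W^2$ give zero, and
\begin{align}
3P_1^2P_W(f_{\ov u},f_{\ov u'})&=-6P_W(\pa_p\pa_af_{\ov u},\pa_p\pa_af_{\ov u'})=-\frac32e^{-2a}\,\Omega(u+Qu,u'+Qu')\nonumber\\
&=-\frac32e^{-2a}\big[\Omega(u,u')+\Omega(Qu,Qu')\big]\ . \label{part2}
\end{align}
There remains $P_W^3$ of the cubic parts, which we evaluate by (\ref{rules}). The two mixed terms cancel, because $P_W^3(\pa_uI,\mu_Qv_{u'})=-3P_W^2(\pa_u\pa_{u'}I,\mu_Q)$ is symmetric in $u$ and $u'$. The term quadratic in $Q$ is
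\begin{align}
\frac14P_W^3(\mu_Qv_u,\mu_Qv_{u'})&=\frac34P_W^2\big(\Omega(u,u')\mu_Q+v_{Qu'}v_u\,,\,\mu_Q\big)\nonumber\\
&=-\frac34\tr Q^2\ \Omega(u,u')+\frac32\Omega(Qu,Qu')\ . \label{part3}
\end{align}
For the term without $Q$ we first note that (\ref{sandwich}) gives, for $X\in\m_\sigma$,
\[
P_W^2(I,\mu_X)=\frac13\big[\mu^b\tr_W(T_bX)+\Omega(T_bv,XT^bv)\big]=\frac13\big[c_\sigma+(2c_\sigma-3)\big]\mu_X=(c_\sigma-1)\mu_X\ .
\]
Using $\pa_{u'}I=\frac13\mu^bv_{T_bu'}$ and (\ref{schur}) we then find
\begin{align}
P_W^3(\pa_uI,\pa_{u'}I)&=-\pa_u\pa_{T_bu'}P_W^2(I,\mu^b)\nonumber\\
&=\sum_\sigma(c_\sigma-1)\sum_{b\in\sigma}\Omega(u,T^bT_bu')=\iota\,\Omega(u,u')\ . \label{part4}
\end{align}
The form $\Omega(Qu,Qu')$ drops out between (\ref{part2}) and (\ref{part3}), so that $Q$ enters through a single number. Collecting (\ref{part1})--(\ref{part4}) and using (\ref{rows}) we arrive at
\begin{equation}
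\cA(\ov u,\ov u')=\frac{\nu^2}8\big(\tau-\tr Q^2\big)\,e^{-2a}\,\Omega(u,u')\ . \label{key}
\end{equation}
This holds to all orders in $\hbar$, and vanishes precisely under the condition (\ref{cond}).

Let (\ref{cond}) hold. The components still to be examined are $\cA(\g_0,F)$ and $\cA(\g_{-1},F)$. For $sl(2,\R)$ we have only $\cA(D,F)$, which is zero since $M_D=p$. Otherwise $F$ is a commutator of two elements of $\g_{-1}$. Eq.~(\ref{jac}) with $X_1\in\g_0$ and $X_2,X_3\in\g_{-1}$ then reduces to $\cA(X_1,F)=0$. Next take $X_1\in\g_1\oplus\g_2$, $X_2=\ov u$ and $X_3=F$. All the terms but one are now known to vanish, and we get $[M_{X_1},\cA(\ov u,F)]_\star=0$. If $\cA(\ov u,F)\neq0$, its lowest coefficient in $\nu$ Poisson-commutes with $e^{2a}$ and all $e^av_{u'}$, so that it is independent of $p$ and $y$. But it is odd in $y$, since $M_{\ov u}$ is odd and $M_F$ is even. Hence $\cA(\ov u,F)=0$, and the coordinates are exact.

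\vspace{1cm}

To close the induction we have to prove (\ref{strong}) for $\g$. The set $\cal I$ is a $\g$-submodule of $S^2\g$. Exactness and the Leibniz rule give
\[
\frac1{2\nu}[M_X,\Delta(\phi)]_\star=\Delta(X\cdot\phi)\qquad\hbox{for }\phi\in{\cal I}\ ,
\]
where we used that $\phi^{AB}M_AM_B$ is a combination of $1$ and the potentials. Thus the kernel of $\Delta$ in $\cal I$ is a submodule. By (\ref{count}), $P^k(M_X,M_Y)=0$ for $k\ge2$ and $i+j>0$, so the kernel contains every element of positive grade. As $\g$ is simple, every non-trivial irreducible summand of $\cal I$ has such an element. Both sides of (\ref{strong}) therefore vanish on these summands, and it suffices to treat the Casimir tensor
\[
E\otimes F+F\otimes E+\frac12D\otimes D+T_b\otimes T^b+u_\alpha\otimes\ov u^\alpha+\ov u^\alpha\otimes u_\alpha\ ,\qquad\Omega(u_\alpha,u^\beta)=-\delta_\alpha^\beta\ .
\]
For $i+j=0$ and even $k\ge2$, eq.~(\ref{count}) leaves $P_0^2$ and the terms $l=k$ with $X,Y\in\m$. The latter add up to $\Delta'$ of the Casimir tensor of $\g'$, which is $-\nu^2N'h'$. For the former we find from (\ref{kill}) and (\ref{twist})
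\begin{gather*}
P_0^2(M_E,M_F)=-2\ ,\qquad P_0^2(M_D,M_D)=-\tr Q^2\ ,\\
P_0^2(M_{T_b},M_{T^b})=-n\Big(h-\frac32\Big)\ ,\qquad P_0^2(M_u,M_{\ov u'})=\Omega(u-Qu,u')\ .
\end{gather*}
With $\tr Q=0$, (\ref{cond}) and $N=N'+h-1$ the total is
\begin{align*}
P_0^2(M_A,M^A)&=-4-\frac\tau2-n\Big(h-\frac32\Big)-2n\\
&=-2h(h-1)-2N'(h-h')=-2(Nh-N'h')\ .
\end{align*}
Multiplying by $\nu^2/2$ and adding $-\nu^2N'h'$ we obtain $-\nu^2Nh$, as required.

Conversely, suppose that the coordinates are exact. For $X,Y\in\g'$ the anomaly on $\cM$ equals the one on $\cM'$ by (\ref{count}). So the coordinates of $\cM'$ are exact, and by induction (\ref{cond}) holds at all the lower steps. Then (\ref{key}) applies and enforces it at the first step. This completes the proof of (II). Since $\tau>0$ throughout the table, the untwisted coordinates $Q=0$ are exact only for the hyperbolic plane.

\vspace{1cm}

We proceed to (I). The reduction follows the pattern of the orbit method \cite{Kir}, which for solvable groups underlies refs.~\cite{AC,Ped}. For a general group it ends on simple factors, and there (II) is needed.

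Let $\cM$ be contractible. We may take $\g$ to be the Poisson algebra spanned by the Killing potentials and the constants, and $G$ its simply connected group. Let $\xi\in\g^*$ be the evaluation at the origin. Then $\cM$ is the universal cover of the coadjoint orbit of $\xi$, and $H$ is the identity component of the stabilizer of $\xi$ \cite{Kir}. We use a theorem of Mostow \cite{Mos}: the quotient of a connected Lie group by a closed connected subgroup is diffeomorphic to a vector bundle over $K/L$, where $K\supset L$ are maximal compact subgroups of the two groups. Consequently the quotient is contractible if and only if the subgroup contains a maximal compact subgroup of the whole group, and it is then diffeomorphic to a Euclidean space. We argue by induction on $\dim\cM$ and distinguish three cases.

{\it (a) $\g$ has an abelian ideal $\mathfrak a$ containing a non-constant function.} Let $\tilde G$ be the identity component of the stabilizer of $\xi|_{\mathfrak a}$. Its Lie algebra is $\tilde\g=\{X\,|\,\xi([X,\mathfrak a])=0\}$. It is smaller than $\g$, for otherwise all functions in $\mathfrak a$ would be constant. Let $\tilde H$ be the identity component of the stabilizer of $\xi|_{\tilde\g}$ in $\tilde G$. Since $H\subset\tilde H\subset\tilde G$, Mostow's theorem shows that ${\cal B}=G/\tilde G$ is a Euclidean space, with global coordinates $q^\alpha$, and that the symplectic coset space $\tilde\cM=\tilde G/\tilde H$ is contractible. Denote its moment map by $m$.

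Consider the induced space \cite{KKS}, i.e., the symplectic reduction of $T^*G\times\tilde\cM$ by $\tilde G$. It consists of the triples $(g,\eta,x)\in G\times\g^*\times\tilde\cM$ with $\eta|_{\tilde\g}=m(x)$, taken modulo $\tilde G$, and $G$ acts on it with the moment map $g\cdot\eta$. This action is transitive. Indeed $G$ is transitive on $\cal B$, and $\tilde G$ on $\tilde\cM$. For $Y\in\mathfrak a$ the element $e^Y$ fixes $x$ and shifts $\eta$ by $-\xi([Y,\,\cdot\,])$, and by the definition of $\tilde\g$ these shifts exhaust its annihilator.

A global section ${\cal B}\to G$ gives $T^*G\cong T^*{\cal B}\times T^*\tilde G$. It identifies the induced space with the symplectic product $T^*{\cal B}\times\tilde\cM$, on which the potentials, being linear in $\eta$, take the form
\begin{equation}
M_X=R_X^\alpha(q)\,p_\alpha+S_X^b(q)\,m_b\ . \label{ind}
\end{equation}
The induced space is thus homogeneous and simply connected, and its moment map takes the value $\xi$. Hence it is $\cM$. Choose exact coordinates on $\tilde\cM$ by induction, with the operator $\tilde P$. One $p$-derivative turns (\ref{ind}) into a function of $q$ alone. Therefore $P^k(M_X,M_Y)=S_X^bS_Y^c\,\tilde P^k(m_b,m_c)$ for $k\ge3$, which vanishes for odd $k$.

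{\it (b) All abelian ideals consist of constants, but the largest nilpotent ideal $\mathfrak n$ does not.} The center of $\mathfrak n$ is then $\R$, the constants. The ideal $\{X\in\mathfrak n\,|\,[X,\mathfrak n]\subset\R\}$ of $\g$ is strictly larger, and its center is again $\R$. So it is a Heisenberg algebra, spanned by $1$ and canonical variables $y^1,\dots,y^{2e}$. Their flows are complete, commute and translate $y$. They identify $\cM$ with the symplectic product $\R^{2e}\times\tilde\cM$, where $\tilde\cM=\{y=0\}$ is contractible. As $\{M_X,y^i\}$ is a combination of $1$ and the $y$'s, we have
\[
M_X=\varphi_X(y)+m_X\ ,
\]
with $\varphi_X$ a polynomial of degree at most two and $m_X$ a function on $\tilde\cM$. The $X$ for which $\varphi_X$ has no linear term form a subalgebra complementary to the span of the $y$'s. Its vector fields are tangent to $\tilde\cM$ and span the tangent spaces. Thus $\tilde\cM$ is a coset space with the potentials $m_X$. For $k\ge3$ we have $P^k(M_X,M_Y)=\tilde P^k(m_X,m_Y)$, and the induction hypothesis applies again.

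{\it (c) $\mathfrak n=\R$.} The radical $\mathfrak r$ satisfies $[\g,\mathfrak r]\subset\mathfrak n$, so it is nilpotent and equals $\R$. Then $\g$ is the sum of $\R$ and simple ideals, and $\cM$ is a corresponding product. We may suppose that $\g=\mathfrak k\oplus\mathfrak p$ is simple and $\xi\ne0$. Since $H$ contains a maximal compact subgroup, we can choose $\mathfrak k$ so that $\xi$ commutes with $[\mathfrak k,\mathfrak k]$. In particular $\g$ is not compact, and $\mathfrak k$ acts faithfully and irreducibly on $\mathfrak p$. If $[\mathfrak k,\mathfrak k]\neq0$, it therefore annihilates no non-zero vector of $\mathfrak p$. So $\xi$ lies in the center of $\mathfrak k$, and we are in the situation of (II). If $[\mathfrak k,\mathfrak k]=0$, then $\g=sl(2,\R)$. Its elliptic orbits are covered by (II). The universal covers of the others are given, in a suitable basis, by
\[
M_0=p\ ,\qquad M_1+iM_2=(p+i\lambda)e^{iq}\ .
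\]
Here $\lambda\ne0$ and $(p,q)\in\R^2$ for a one-sheeted hyperboloid, while $\lambda=0$ and $p>0$ for a half-cone. These coordinates are exact, because the potentials are of first order in $p$.

In all three cases the potentials remain polynomials in the momenta. A restriction $p>0$ arises only from a half-cone, whose isotropy algebra acts on the tangent space by a non-zero nilpotent matrix. If $G$ preserves a Riemannian metric, every element of the Lie algebra $\mathfrak h$ of $H$ acts semisimply on the tangent space. This property passes to $\tilde\cM$ in (b) and to the factors in (c) by restriction. In (a) the description of the shifts shows that $\tilde{\mathfrak h}=\mathfrak h+\mathfrak a$. There $\mathfrak a$ acts trivially on $\tilde\cM$ and $\tilde\g/\tilde{\mathfrak h}$ is a subquotient of $\g/\mathfrak h$, so the property is inherited as well. Hence no half-cone occurs and $s=0$. This proves (I).

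\vspace{1cm}

As an illustration we write out the result for $SU(1,N)/U(N)$, the non-compact partner of $CP^N$. Here $h=N+1$, $\cM'$ is a point and $\tau=n=2(N-1)$. Let $(p_i,q^i)$, $i=1,\dots,N-1$, be the components of $y$, and let $Q$ have the eigenvalues $\pm t$. With
\[
\alpha_i=e^{-ta}p_i\ ,\quad\beta_i=e^{ta}q^i\ ,\quad \pi=p-t\,p_iq^i\ ,\quad\rho=\kappa+\frac14\sum_i(\alpha_i^2+\beta_i^2)\ ,
\]
the potentials of positive grade are $e^{2a}$, $e^a\alpha_i$ and $e^a\beta_i$. Those of negative grade are
\begin{gather*}
U_i=e^{-a}\Big(\rho\beta_i-\frac12\pi\alpha_i\Big)\ ,\qquad V_i=-e^{-a}\Big(\rho\alpha_i+\frac12\pi\beta_i\Big)\ ,\\
M_F=-e^{-2a}\Big(\frac14\pi^2+\rho^2\Big)\ .
\end{gather*}
Eq.~(\ref{key}) becomes
\[
[U_i,V_j]_\star=i\hbar\,\delta_{ij}\Big(M_F+\frac{\hbar^2}{16}(N-1)(1-t^2)\,e^{-2a}\Big)\ .
\]
All values of $t$ are related by real canonical transformations of $\R^{2N}$, but for $N\ge2$ the fuzzy algebra holds only at $t=\pm1$. At these values
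\[
M_A\star M^A=-\frac{4N}{N+1}\kappa^2+\frac{\hbar^2}4N(N+1)\ .
\]
For a higher rank one descends through the table. For example, the coset space of $E_{7(-25)}$ has the chain $e_{7(-25)}\supset so(2,10)\supset sl(2,\R)$. Its $54$ coordinates come in blocks of $34$, $18$ and $2$, and the two twists must have $\tr Q^2=352$ and $48$.

\vspace{1cm}

To summarize, we have shown that every contractible symplectic coset space admits real and global Darboux coordinates in which the classical Killing potentials satisfy the fuzzy algebra (\ref{fuzzy}). For the non-compact irreducible K\"ahler coset spaces the anomaly reduces to one number at each step of the recursion, and the canonical transformation (\ref{twist}) removes it. Since the potentials are polynomials in the momenta, their $\star$ products terminate. Weyl ordering therefore turns them into symmetric differential operators on $C_0^\infty(\R^N)$ which obey (\ref{fuzzy}) for every real $\hbar$. We have not examined when these operators integrate to a representation of the group.

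For a compact group no real coordinates with this polynomial property exist, even locally: real polynomials in $p$ with $\sum_AM_A^2$ constant are independent of $p$. The radial and angle coordinates of $CP^N$ in ref.~\cite{AM} avoid this obstruction by involving square roots. Whether the other compact K\"ahler coset spaces have local real exact coordinates remains open.

\end{document}
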